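# The attractor of the nonlocal Chafee–Infante equation via the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreira and Valero proved that the global attractor of $u_t=a(\|u_x\|^2)u_{xx}+\lambda f(u)$ has the same structure as the Chafee–Infante attractor: it is semiconjugate to the same model flow on a disk and has the same heteroclinic connections. Their proof uses the Conley index, connection matrices and a semiconjugacy theorem of Mischaikow. We give a short direct proof. The semiconjugacy is an explicit formula in the times and points at which an orbit meets finitely many energy levels. It is odd, and the Borsuk–Ulam theorem shows that it is onto. The proof needs no reparametrization of time and also covers the bifurcation values of $\lambda$.

## 1. The theorem

Let $\|\cdot\|$ be the norm of $L^2(0,\pi)$, and let $\lambda>0$. In the phase space $X=H_0^1(0,\pi)$ consider

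$$u_t=a(\|u_x\|^2)\,u_{xx}+\lambda f(u),\qquad u(t,0)=u(t,\pi)=0. \tag{1}$$

We assume the following.

- The function $a:[0,\infty)\to[m,M]$, where $m>0$, is nondecreasing and locally Lipschitz.
- The function $f\in C^1(\mathbb R)$ is odd, $f'(0)=1$, the quotient $f(s)/s$ is strictly decreasing on $(0,\infty)$, and $\lim_{s\to\infty}f(s)/s\le0$.

The hypotheses of Moreira and Valero [MV] imply these. In particular, they take $f\in C^2$ odd with $sf''(s)<0$ for $s\ne0$, which makes $f(s)/s$ strictly decreasing on $(0,\infty)$.

Let $D^N$ be the closed unit ball of $\mathbb R^N$, and let $e_1,\dots,e_N$ be the standard basis. Put $q_j=1/j$ and $Q=\operatorname{diag}(q_1,\dots,q_N)$. The *model flow* $\psi_t$ on $D^N$ is given in polar coordinates by

$$\dot r=r(1-r),\qquad \dot\theta=Q\theta-\langle Q\theta,\theta\rangle\theta. \tag{2}$$

Its angular part is $\theta(t)=e^{tQ}\theta(0)/|e^{tQ}\theta(0)|$, and its equilibria are $0,\pm e_1,\dots,\pm e_N$.

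A *global attractor* of a semiflow $S(t)$ is a compact set $\mathcal A$ that attracts bounded sets and satisfies $S(t)\mathcal A=\mathcal A$. A *connection* $\phi\to\phi'$ is a nonconstant orbit that tends to $\phi$ as $t\to-\infty$ and to $\phi'$ as $t\to+\infty$.

**Theorem 1.** *Let $N\ge1$ and $a(0)N^2<\lambda\le a(0)(N+1)^2$. The semiflow $S(t)$ of (1) has a global attractor $\mathcal A$, on which it extends to a flow. Moreover:*

*(i) The equilibria are $0,\pm\phi_1,\dots,\pm\phi_N$, where $\phi_j$ has exactly $j+1$ zeros in $[0,\pi]$ and is positive on $(0,\pi/j)$.*

*(ii) There is an odd continuous surjection $g:\mathcal A\to D^N$ such that*
$$g\circ S(t)=\psi_t\circ g\quad(t\in\mathbb R),\qquad g^{-1}(0)=\{0\},\qquad g^{-1}(\pm e_j)=\{\pm\phi_j\}.$$

*(iii) Every nonconstant orbit in $\mathcal A$ is a connection between equilibria. The connections that occur are exactly*
$$0\to\sigma\phi_j\quad(1\le j\le N),\qquad \sigma'\phi_k\to\sigma\phi_j\quad(1\le j<k\le N),$$
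*with arbitrary signs $\sigma,\sigma'\in\{\pm1\}$.*

For $\lambda\le a(0)$, Section 3 shows that $0$ is the only equilibrium, so $\mathcal A=\{0\}$.

### Comparison with the Chafee–Infante attractor

Let $\tilde{\mathcal A}$ be the attractor of $u_t=u_{xx}+\frac{\lambda}{a(0)}f(u)$. This equation is a case of (1) with the same $N$. By Theorem 1, therefore, $\mathcal A$ and $\tilde{\mathcal A}$ have the same connection graph and are mapped onto the same model flow.

The main theorem of [MV] says that $\mathcal A$ "has the same structure" as $\tilde{\mathcal A}$ when $a(0)N^2<\lambda<a(0)(N+1)^2$. What is proved there about $\mathcal A$ is (iii) and a version of (ii), in which time is reparametrized and $g$ need not be odd.

The last step in [MV] recalls that, for these $\lambda$, the flow on $\tilde{\mathcal A}$ is conjugate to (2); see [Mi, Theorem 1.1], as quoted in [MV, §4]. Composing our $g$ with that conjugacy gives a semiconjugacy of $\mathcal A$ onto $\tilde{\mathcal A}$ in the same way. This fact about the local equation only identifies the target of $g$, and it is not used below. Neither [MV] nor this paper asserts that $g$ is injective.

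### Previous results

For constant $a$, the equilibria were found by Chafee and Infante [CI] and the connections by Henry [He2]. Mischaikow [Mi] obtained a semiconjugacy onto (2) for attractors with a prescribed Morse decomposition, Conley indices and connection matrix.

For the nonlocal equation, the existence of the attractor and statement (i) are in [CLLM, CCMV], and some connections are analysed in [CCMV]. Hyperbolicity of the equilibria is treated in [CM, ACMV].

The only earlier proof of the full structure theorem that I know is that of [MV]. It proceeds as follows.

1. It deforms (1) to a local equation and proves continuity of the equilibria and semiflows, and upper semicontinuity of the attractors.
2. It computes the Conley indices by continuation from the local equation.
3. It obtains a Morse decomposition from the lap-number theorem.
4. It determines the connection matrix from Henry's results and Franzosa's continuation theory.
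5. It applies Mischaikow's semiconjugacy theorem.

### What is new

Our proof uses none of these five steps and no spectral analysis. They are replaced by Theorem 2, a general statement about odd gradient semiflows, which we prove from scratch. Its only input from algebraic topology is the Borsuk–Ulam theorem: *every odd continuous map $S^N\to\mathbb R^N$ has a zero.*

Section 3 checks the hypotheses of Theorem 2 for (1), quoting only textbook theory of semilinear equations. No lemma of [MV] is assumed. The result is also slightly stronger than that of [MV]: time is not reparametrized, less smoothness is needed, and the nonhyperbolic value $\lambda=a(0)(N+1)^2$ is allowed.

Several ideas have classical sources. Coding an orbit by transition times is the idea of the $y$-map of Brunovský and Fiedler [BF], who use the dropping times of the zero number together with a Borsuk–Ulam argument. Transition times also underlie the semiconjugacies of [Mi, MM]. Applying the Borsuk–Ulam theorem to a small sphere of negative energy comes from Lusternik–Schnirelmann theory [Cl].

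## 2. Odd gradient semiflows

**Theorem 2.** *Let $S(t)$ be a continuous semiflow on a Banach space $X$ with global attractor $\mathcal A$, and let $E:X\to\mathbb R$ be continuous. Assume:*

- **(H1)** *Each $S(t)$ is odd, and $E$ is even.*
- **(H2)** *$E(S(t)u)<E(u)$ for all $t>0$, unless $u$ is an equilibrium.*
- **(H3)** *Each $S(t)$ is injective on $\mathcal A$.*
- **(H4)** *The equilibria are $0,\pm\phi_1,\dots,\pm\phi_N$, and $E(\phi_1)<\dots<E(\phi_N)<E(0)$.*
- **(H5)** *Some $N$-dimensional subspace $V\subset X$ contains a closed ball $B$ centred at $0$ such that $E<E(0)$ on its boundary sphere $\partial B$.*

*Then $S(t)$ extends to a flow on $\mathcal A$, and statements (ii) and (iii) of Theorem 1 hold.*

**Proof.** By (H3) and compactness, each $S(t)$ is a homeomorphism of $\mathcal A$. So we have a continuous flow on $\mathcal A$, which we write as $u\cdot t$. By (H1) and the uniqueness of the global attractor, $\mathcal A=-\mathcal A$.

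The two limit sets of an orbit in $\mathcal A$ are connected and invariant, and $E$ is constant on each. By (H2) and (H4), each is a single equilibrium. Denote them by $\alpha(u)=u\cdot(-\infty)$ and $\omega(u)=u\cdot(+\infty)$. By (H2), $E$ maps the orbit closure
$$O(u)=\{u\cdot t:-\infty\le t\le+\infty\}$$
bijectively onto $[E(\omega(u)),E(\alpha(u))]$. Put $E_j=E(\phi_j)$ and $E_{N+1}=E(0)$.

**Step 1: crossing times.** For $1\le i\le N$ fix $c_i\in(E_i,E_{i+1})$. For $u\in\mathcal A$, let $T_i(u)$ be the unique time $t$ with $E(u\cdot t)=c_i$. If there is no such time, put $T_i(u)=+\infty$ when the orbit stays above $c_i$, and $T_i(u)=-\infty$ when it stays below.

For real $t$, the sets
$$\{T_i>t\}=\{u:E(u\cdot t)>c_i\},\qquad \{T_i<t\}=\{u:E(u\cdot t)<c_i\}$$
are open in $\mathcal A$. Hence $T_i:\mathcal A\to[-\infty,+\infty]$ is continuous. It is even, and $T_i(u\cdot t)=T_i(u)-t$.

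Let $\delta_i=q_i-q_{i+1}>0$ for $i<N$, and let $\delta_N=1$. Define even continuous functions from $\mathcal A$ to $[0,1]$ by
$$p_i=\frac1{1+e^{\delta_iT_i}},\qquad w_j=\prod_{i=1}^{j-1}(1-p_i)\prod_{i=j}^{N}p_i\qquad(1\le i,j\le N).$$
Along orbits we have $\dot p_i=\delta_ip_i(1-p_i)$, also when $T_i=\pm\infty$. Therefore
$$\dot w_j=\Big(\sum_{i=j}^N\delta_i-\sum_{i=1}^N\delta_ip_i\Big)w_j=(q_j+\kappa)\,w_j, \tag{3}$$
where the function $\kappa=1-q_N-\sum_i\delta_ip_i$ does not depend on $j$.

By the definition of $T_i$,
$$p_i(u)>0\iff E(\omega(u))\le E_i,\qquad p_i(u)<1\iff E(\alpha(u))\ge E_{i+1}. \tag{4}$$
So the open, invariant, symmetric set $U_j=\{w_j>0\}$ is
$$U_j=\{u\in\mathcal A:\ E(\omega(u))\le E_j\le E(\alpha(u))\}.$$

**Step 2: crossing points.** For $u\in U_j$, let $P_j(u)$ be the unique point of $O(u)$ with energy $E_j$. The map $P_j:U_j\to\mathcal A$ is odd and constant along orbits. We show that it is continuous, by an argument familiar from the second deformation lemma of critical point theory.

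Let $u_n\to u$ in $U_j$, and put $v=P_j(u)$. Since $v\in O(u)$ and $u_n\cdot t\to u\cdot t$ for each real $t$, there are points $v_n$ on the orbit of $u_n$ with $v_n\to v$. Let $\Gamma_n$ be the arc of $O(u_n)$ between $v_n$ and $P_j(u_n)$. On $\Gamma_n$ the energy lies between $E(v_n)$ and $E_j=E(v)$, so
$$\sup_{\Gamma_n}|E-E_j|\to0. \tag{5}$$

Suppose that $\|P_j(u_n)-v\|_X>\varepsilon>0$ along a subsequence. Decrease $\varepsilon$ so that the sphere $\Sigma$ of radius $\varepsilon$ about $v$ contains no equilibrium. For large $n$ in the subsequence, $\Gamma_n$ meets $\Sigma$ at a point $z_n=v_n\cdot t_n$ with $t_n\in\mathbb R$. By compactness we may assume $z_n\to z\in\Sigma\cap\mathcal A$.

Since $z\ne v$, the times $t_n$ do not tend to $0$. After passing to a further subsequence, some fixed $s\ne0$ lies between $0$ and every $t_n$. Then both $z_n$ and $z_n\cdot(-s)$ lie on $\Gamma_n$, and (5) gives $E(z)=E(z\cdot(-s))$. By (H2), $z$ is an equilibrium. This contradicts the choice of $\Sigma$, so $P_j$ is continuous.

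**Step 3: the map $g$.** Choose continuous linear functionals $\ell_j$ on $X$ with $\ell_j(\phi_j)=1$. Define $y=(y_1,\dots,y_N):\mathcal A\to\mathbb R^N$ by
$$y_j(u)=w_j(u)\,\ell_j(P_j(u))\quad\text{for }u\in U_j,\qquad y_j(u)=0\quad\text{otherwise}.$$
The map $y$ is odd. Each $y_j$ is continuous on the open set $U_j$ by Step 2. It is continuous at all other points because $|y_j|\le w_j\max_{\mathcal A}|\ell_j|$. By (3), $\dot y=(Q+\kappa)y$ along orbits. Hence
$$y(u\cdot t)\ \text{ is a positive multiple of }\ e^{tQ}y(u). \tag{6}$$

Let $u\ne0$. No nonconstant orbit in $\mathcal A$ can end at the equilibrium of highest energy, so $\omega(u)=\pm\phi_j$ for some $j$. Then $u\in U_j$ and $P_j(u)=\pm\phi_j$, which gives $y_j(u)=\pm w_j(u)\ne0$. We may therefore define
$$\boxed{\,g(u)=p_N(u)\,\frac{y(u)}{|y(u)|}\quad(u\ne0),\qquad g(0)=0.\,}$$

The map $g:\mathcal A\to D^N$ is odd. It is continuous, including at $0$, because $|g|=p_N$ and $p_N(0)=0$. The equation $\dot p_N=p_N(1-p_N)$ and (6) say precisely that
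$$g(u\cdot t)=\psi_t(g(u)).$$

The point $\phi_j$ lies in $U_j$ and in no other $U_i$, and $p_N(\phi_j)=1$. Thus $g(\pm\phi_j)=\pm e_j$, and $g$ restricts to a bijection between the two sets of equilibria.

If $g(u)$ is an equilibrium of $\psi$, then $g$ is constant on $O(u)$. Hence $\alpha(u)=\omega(u)$, and $u$ is an equilibrium by (H2). This proves $g^{-1}(0)=\{0\}$ and $g^{-1}(\pm e_j)=\{\pm\phi_j\}$.

**Step 4: $g$ is onto.** By Tietze's theorem, $g$ extends to a continuous map $G:X\to\mathbb R^N$. Replacing $G(u)$ by $\frac12(G(u)-G(-u))$, we may take $G$ odd. Since $\mathcal A$ is compact and attracts $B$, we have:

$(*)$ If $b_k\in B$ and $t_k\to\infty$, then a subsequence of $S(t_k)b_k$ converges to a point of $\mathcal A$.

Fix $\xi\in\mathbb R^N$ with $|\xi|<1$. We claim that for all large $t$,
$$|G(S(t)b)|>|\xi|\qquad\text{for every }b\in\partial B. \tag{7}$$
If not, $(*)$ gives $b_k\in\partial B$ and $t_k\to\infty$ with $S(t_k)b_k\to u\in\mathcal A$ and $|g(u)|\le|\xi|$. For each $s>0$, a subsequence of $S(t_k-s)b_k$ converges to a point of $\mathcal A$, which must be $u\cdot(-s)$. Hence
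$$E(u\cdot(-s))\le\max_{\partial B}E<E(0)\qquad\text{for all }s>0.$$
So $E(\alpha(u))<E_{N+1}$, and (4) gives $|g(u)|=p_N(u)=1$. This contradiction proves (7).

The boundary of the cylinder $B\times[-1,1]\subset V\times\mathbb R$ is homeomorphic to $S^N$ by radial projection, which is odd. By the Borsuk–Ulam theorem, the odd map
$$(b,s)\mapsto G(S(t)b)-s\,\xi\in\mathbb R^N$$
vanishes at some point $(b,s)$ of this boundary. For large $t$, (7) excludes $b\in\partial B$. Hence $s=\pm1$, and the point $b_t=sb\in B$ satisfies $G(S(t)b_t)=\xi$.

Let $t\to\infty$ and apply $(*)$. We obtain $u\in\mathcal A$ with $g(u)=\xi$. So the compact set $g(\mathcal A)$ contains the open unit ball, and it equals $D^N$. This proves (ii).

**Step 5: connections.** Energy decreases strictly along a connection, so (H4) excludes every connection not listed in (iii).

In the model flow, the orbit of $\sigma e_j/2$ runs from $0$ to $\sigma e_j$. For $j<k$, the orbit of $(\sigma e_j+\sigma'e_k)/\sqrt2$ runs from $\sigma'e_k$ to $\sigma e_j$, because $q_j>q_k$.

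By Step 4, each of these points is $g(u)$ for some $u\in\mathcal A$. Then $g(\alpha(u))$ and $g(\omega(u))$ are the two ends of the model orbit. Since $g$ is a bijection on equilibria, the orbit of $u$ is the required connection. ∎

## 3. Proof of Theorem 1

We verify (H1)–(H5) for equation (1), and prove (i) along the way. Put $\hat a(s)=\int_0^sa$ and $F(s)=\int_0^sf$. The energy
$$E(u)=\tfrac12\,\hat a(\|u_x\|^2)-\lambda\int_0^\pi F(u)\,dx$$
is even, of class $C^1$ on $X$, and bounded on bounded sets. Since $\lim_{s\to\infty} f(s)/s\le0$, we have $\lambda F(s)\le\frac m4s^2+C$. Poincaré's inequality $\|u\|\le\|u_x\|$ then gives
$$E(u)\ge\tfrac m4\|u_x\|^2-C\pi. \tag{8}$$

### 3.1. A sphere of negative energy: (H5)

On $V=\operatorname{span}(\sin x,\dots,\sin Nx)$ we have $\|u_x\|\le N\|u\|$. As $u\to0$ in $V$,
$$E(u)=\tfrac12\big(a(0)\|u_x\|^2-\lambda\|u\|^2\big)+o(\|u\|^2)\le\tfrac12\big(a(0)N^2-\lambda+o(1)\big)\|u\|^2.$$
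So $E(u)<0=E(0)$ for all small nonzero $u\in V$. This proves (H5).

### 3.2. The equilibria and their energies: (i) and (H4)

For $v\in X$ and $j\ge1$, let $v^{[j]}(x)=\bar v(jx)$, where $\bar v$ is the odd $2\pi$-periodic extension of $v$. Put
$$J_j(v)=E(v^{[j]})=\tfrac12\,\hat a(j^2\|v'\|^2)-\lambda\int_0^\pi F(v)\,dx.$$
The Euler–Lagrange equation of $J_j$ is
$$-\beta_v\,v''=\lambda f(v),\qquad v(0)=v(\pi)=0,\qquad\text{where }\beta_v=j^2a(j^2\|v'\|^2). \tag{9}$$

A nonzero equilibrium $u$ of (1) solves $u''+\mu f(u)=0$ for a constant $\mu>0$. By uniqueness for this ODE, its zeros are simple. Since $f$ is odd, uniqueness also shows that $u$ is odd about each interior zero. So its zeros are equally spaced, and $u=\pm v^{[j]}$ for some $j$ and some solution $v$ of (9) that is positive on $(0,\pi)$. Conversely, each such $v$ gives two equilibria $\pm v^{[j]}$. It remains to count the positive solutions of (9).

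*There is none for $j>N$.* We have $f(s)<s$ for $s>0$, so a positive solution satisfies
$$j^2a(0)\|v'\|^2\le\beta_v\|v'\|^2=\lambda\int_0^\pi f(v)v<\lambda\|v\|^2\le\lambda\|v'\|^2.$$
Hence $j^2a(0)<\lambda$, which means $j\le N$.

*There is one for each $j\le N$.* The functional $J_j\ge E$ is coercive by (8), and it is weakly lower semicontinuous. So it has a minimizer $v_j$. Since $J_j(|v|)=J_j(v)$, we may take $v_j\ge0$. By §3.1, for small $\varepsilon>0$,
$$J_j(v_j)\le J_j(\varepsilon\sin x)=E(\varepsilon\sin jx)<0.$$
Thus $v_j$ is a nonzero solution of (9). It is positive on $(0,\pi)$, because an interior zero would be a double zero.

*There is at most one for each $j$.* We use the argument of Brezis and Oswald [BO]. Let $v$ and $z$ be positive solutions. Their zeros at $0$ and $\pi$ are simple, so $z/v$ is bounded. Integration by parts gives Picone's inequality
$$0\le\int_0^\pi\Big(z'-\frac zv\,v'\Big)^2=\|z'\|^2+\int_0^\pi\frac{v''}{v}\,z^2.$$
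Together with (9), this yields
$$\lambda\int_0^\pi\frac{f(v)}v\,(v^2-z^2)\ge\beta_v\big(\|v'\|^2-\|z'\|^2\big).$$
Add the same inequality with $v$ and $z$ exchanged. Since $a$ is nondecreasing,
$$\lambda\int_0^\pi\Big(\frac{f(v)}v-\frac{f(z)}z\Big)(v^2-z^2)\ge(\beta_v-\beta_z)\big(\|v'\|^2-\|z'\|^2\big)\ge0.$$
The integrand is negative wherever $v\ne z$ and zero elsewhere. Hence $v=z$.

This proves (i), with $\phi_j=v_j^{[j]}$. Since $v_j$ minimizes $J_j$ and $\hat a$ is strictly increasing,
$$E(\phi_j)=J_j(v_j)\le J_j(v_{j+1})<J_{j+1}(v_{j+1})=E(\phi_{j+1})\qquad(j<N).$$
Also $E(\phi_N)=J_N(v_N)<0=E(0)$. This proves (H4).

### 3.3. The semiflow and its attractor: (H1) and (H2)

This part is standard; compare [CLLM, CM]. The substitution $u(t)=v(\tau)$ with $d\tau=a(\|u_x\|^2)\,dt$ makes (1) equivalent to
$$v_\tau=v_{xx}+R(v),\qquad R(v)=\frac{\lambda f(v)}{a(\|v_x\|^2)}. \tag{10}$$
The map $R:X\to L^2$ is Lipschitz on bounded sets. The basic theory of semilinear parabolic equations [He1, Ch. 3] therefore gives the following.

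- Equation (10) has unique local solutions, which depend continuously on time and on the initial value in $X$.
- For $\tau>0$, solutions lie in $H^2$ and are $C^1$ in $\tau$ with values in $X$.
- A solution exists as long as it stays bounded in $X$. A family of solutions that is uniformly bounded in $X$ is precompact in $X$ at each positive time.

Along solutions,
$$\frac{d}{d\tau}E(v)=-a(\|v_x\|^2)\,\|v_\tau\|^2. \tag{11}$$
By (8) and (11), solutions are global and bounded sets have bounded forward orbits. So (10) defines a semiflow that is compact for $\tau>0$ and has a strict Lyapunov function. Such a semiflow has a global attractor when its set of equilibria is bounded [Ha, §3.8]. By §3.2 this is the case here. Call the attractor $\mathcal A$.

The time $\tau$ depends continuously on $t$ and on the initial value, and $mt\le\tau\le Mt$ for $t\ge0$. So (1) defines a continuous semiflow $S(t)$ with the same oriented orbits and the same global attractor. Uniqueness and the oddness of $f$ give (H1), and (11) gives (H2).

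### 3.4. Backward uniqueness: (H3)

We use the classical Dirichlet quotient argument [Te, Ch. III, §6], as do [MV]. Let $z$ be the difference of two solutions of (10) in $\mathcal A$, with $z(0)\ne0$. Then $z_\tau=z_{xx}+h$, where $\|h\|\le L\|z_x\|$ for a constant $L$.

As long as $z\ne0$, put $\Lambda=\|z_x\|^2/\|z\|^2$ and $\rho=z_{xx}+\Lambda z$. Since $\rho$ is orthogonal to $z$ in $L^2$,
$$\tfrac12\|z\|^2\,\Lambda_\tau=-\langle z_\tau,\rho\rangle=-\|\rho\|^2-\langle h,\rho\rangle\le\tfrac14\|h\|^2.$$
Thus $\Lambda_\tau\le\frac12L^2\Lambda$, and $\Lambda$ stays bounded on bounded time intervals. Moreover,
$$\frac d{d\tau}\log\|z\|\ge-\Lambda-L\sqrt\Lambda,$$
so $z$ cannot reach $0$ in finite time.

Hence (10) defines a flow on $\mathcal A$. Its time change $S(t)|_{\mathcal A}$ is then also a flow, which gives (H3).

All hypotheses of Theorem 2 hold, and Theorem 1 follows. ∎
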